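\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\vp{\varphi}
\def\w{\omega}
\def\e{\epsilon}
\def\l{\lambda}
\def\p{\partial}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Proof of the Modulus of Continuity Estimate]
{An Elementary Proof of the Modulus of Continuity Estimate for Fully Nonlinear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Li: under a structure
condition, the modulus of continuity of a periodic viscosity solution of a fully
nonlinear parabolic equation is a viscosity subsolution of an equation in one
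space variable. One barrier argument replaces the results of Jensen and
Alexandrov on which the known proof rests, and only Taylor's formula and
compactness are needed. Our hypothesis covers the structure condition as
corrected by Jeffres and Li. We also show that the uncorrected condition
suffices for all of Li's Euclidean examples, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $u:\R^n\times[0,T)\to\R$ be continuous and spatially periodic, that is,
invariant under a lattice of rank $n$. Its \textit{modulus of continuity} is
\[
\w(s,t)=\max\left\{\frac{u(x,t)-u(y,t)}{2} : |x-y|=2s\right\}.
\]
By periodicity the maximum is attained and $\w$ is continuous. Exchanging $x$
and $y$ shows that $\w\ge0$.

Building on Kru\v{z}kov's doubling of variables \cite{Kruzhkov67}, Andrews and
Clutterbuck \cite{AC09a}\cite{AC09} showed that $\w$ obeys a one-dimensional
differential inequality when $u$ is a regular solution of a suitable quasilinear
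equation. Viscosity solutions were treated in \cite{Li16}\cite{LW17}. Li
\cite[Theorem 1.1]{Li20} then reached fully nonlinear equations, and Jeffres and
Li \cite{JL25} corrected the hypothesis of that theorem and proved an elliptic
version. The proofs in \cite{Li20} and \cite{JL25} quote the theorem on sums of
Crandall and Ishii \cite{CI90}, \cite[Theorems 3.2 and 8.3]{CIL92}, which carries
almost all of the difficulty. It rests on Jensen's lemma about the measure of
contact sets \cite{Jensen88} and on Alexandrov's theorem that convex functions
are twice differentiable almost everywhere. The latter is in turn derived from
Rademacher's theorem and a Lipschitz form of Sard's theorem; see \cite{HL13} for
an account of this chain.

The aim of this note is to prove Li's theorem from the definition of a viscosity
solution. None of the results just named is used, and neither is any measure
theory. The idea is that a sum $w_1(\xi_1)+w_2(\xi_2)$ has no mixed derivatives.
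If a test function touching it from above does have mixed derivatives, then it
leaves a gap of quadratic size, and a barrier pushed into that gap gives a better
test function. So a nearly optimal test function nearly splits.

The equation under study is
\begin{equation}\label{eq PDE}
u_t+F(t,x,u,Du,D^2u)=0,
\end{equation}
and the one-dimensional operator is written $f(t,s,\vp,\vp',\vp'')$. Both $F$ and
$f$ are continuous and degenerate elliptic, that is, nonincreasing in their last
argument. Fix $t$, points $x\ne y$, numbers $v\ge r$ and numbers $\vp',\vp''$,
and put $s=|x-y|/2$, $e=(x-y)/|x-y|$ and $\vp=(v-r)/2$. For a function with
these derivatives, the spatial Hessian of $2\vp(|x-y|/2,t)$ is
\[
M=\begin{pmatrix}P&-P\\-P&P\end{pmatrix},\qquad
P=\frac{\vp''}{2}\,e\otimes e+\frac{\vp'}{2s}\,(I-e\otimes e).
\]
For $\l\ge0$, with $X,Y$ ranging over symmetric $n\times n$ matrices, set
\[
\Theta_\l=\sup\big\{F(t,y,r,\vp'e,Y)-F(t,x,v,\vp'e,X) :
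\diag(X,-Y)\le M+\l M^2\big\}.
\]
This is nondecreasing in $\l$. Our structure condition is that, for all such
data,
\begin{equation}\label{SC}\tag{SC}
\lim_{\l\to0^+}\Theta_\l\le-2f(t,s,\vp,\vp',\vp'').
\end{equation}

\begin{theorem}\label{thm main}
Assume that $F$ and $f$ satisfy \eqref{SC}. If $u$ is a spatially periodic
viscosity solution of \eqref{eq PDE}, then its modulus of continuity is a
viscosity subsolution of
\[
\w_t+f(t,s,\w,\w',\w'')=0\quad\text{on }(0,\infty)\times(0,T).
\]
\end{theorem}

The condition printed in \cite{Li20} is
\begin{equation}\label{SC0}\tag{$\mathrm{SC}_0$}
\Theta_0\le-2f(t,s,\vp,\vp',\vp'')\quad\text{whenever }\vp>0.
\end{equation}
However, the matrices $X,Y$ in the proof there depend on $\l$, and what the
passage to the limit $\l\to0^+$ uses is \eqref{SC}. Jeffres and Li
\cite[Definition 3.3]{JL25} repaired this by requiring
$\Theta_\l\le-2f+\l q(s,\vp,\vp',\vp'')$ for $\vp\ge0$ and some function $q$.
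Their condition implies \eqref{SC}, so Theorem \ref{thm main} contains the
corrected theorem in full. The next two results describe what becomes of the
uncorrected one.

\begin{prop}\label{prop same}
Condition \eqref{SC0} implies \eqref{SC}, and hence the conclusion of Theorem
\ref{thm main}, in each of the following cases.
\begin{enumerate}
\item For fixed $t,r,p$, the function $F(t,x,r,p,X)$ is continuous in $x$,
uniformly with respect to $X$.
\item For fixed $t,x,r,p$, it is uniformly continuous in $X$.
\end{enumerate}
\end{prop}

Case (1) includes every $F$ that is independent of $x$, and every operator listed
in \cite[Propositions 1.1 and 4.1]{Li20}. Case (2) includes all quasilinear and
all uniformly elliptic operators.

\begin{prop}\label{prop example}
For $n=4$ there are continuous, degenerate elliptic $F$ and $f$ satisfying
\eqref{SC0}, and a spatially periodic viscosity solution of \eqref{eq PDE}, for
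which the conclusion of Theorem \ref{thm main} fails.
\end{prop}

Thus the theorem is false in general under \eqref{SC0} alone, and a correction
such as \eqref{SC} cannot be avoided.

Several ingredients below are borrowed. The statement of Lemma \ref{lemma split}
is the semiconvex case of the theorem on sums. Its proof is, to our knowledge,
new, but the barrier in it is the usual one of Hopf type for Pucci operators (see
\cite{CC95}), and choosing an almost extremal derivative is a familiar device in
differentiability theory (see \cite{Preiss90}). Sup-convolution comes from
\cite{LL86}\cite{JLS88}. The doubling of time and the way $M+\l M^2$ arises
follow \cite{CI90}\cite{CIL92}, and the first step of the proof of Theorem
\ref{thm main} is as in \cite{Li20}.

The note is organized as follows. Section 2 fixes the definitions and proves the
splitting lemma, and Section 3 deduces Theorem \ref{thm main}. These two sections
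form the whole proof. Section 4, which is independent of them, proves
Propositions \ref{prop same} and \ref{prop example}.

\section{Preliminaries on Test Functions}

\begin{definition}
A function $\phi$, smooth near a point $\xi$, is an \textit{upper (lower) test
function} for $w$ at $\xi$ if $w-\phi$ has a local maximum (minimum) at $\xi$.
A continuous $u$ is a \textit{viscosity subsolution} of \eqref{eq PDE} if
\[
\phi_t+F(t,x,u,D\phi,D^2\phi)\le0\quad\text{at }(x,t)
\]
whenever $0<t<T$ and $\phi$ is an upper test function for $u$ at $(x,t)$. It is a
\textit{viscosity solution} if, in addition, lower test functions satisfy the
opposite inequality.
\end{definition}

We write $\|\cdot\|$ for the operator norm and $\l_{\max}$ for the largest
eigenvalue.

\begin{lemma}\label{lemma split}
Let $w_1,w_2:\R^m\to\R$ be continuous and $w(\xi)=w_1(\xi_1)+w_2(\xi_2)$. Assume
that, for some $C\ge0$, every upper test function for $w$ has Hessian at least
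$-CI$ at its point of contact. Let $\Phi$ be an upper test function for $w$ at
$\hat\xi$, and let $\e>0$. Then there are a point $\xi$ and upper test functions
$\phi_i$ for $w_i$ at $\xi_i$ such that
\begin{gather*}
|\xi-\hat\xi|+\big|\big(D\phi_1(\xi_1),D\phi_2(\xi_2)\big)-D\Phi(\hat\xi)\big|<\e,\\
\diag\big(D^2\phi_1(\xi_1),D^2\phi_2(\xi_2)\big)\le D^2\Phi(\hat\xi)+\e I.
\end{gather*}
\end{lemma}

\begin{proof}
Put $A=D^2\Phi(\hat\xi)$, $C_1=C+\|A\|$ and $K=(4mC_1+2)/\e$. On symmetric
$2m\times2m$ matrices, the function
\[
G(N)=\tr N+K\l_{\max}(N)
\]
is continuous, subadditive and positively homogeneous. Let $\alpha=2m+K$ and
$\beta(h)=-4^{-\alpha-1}|h|^{-\alpha}$ for $h\in\R^{2m}\setminus\{0\}$. Up to the
factor $4^{-\alpha-1}\alpha|h|^{-\alpha-2}$, the eigenvalues of $D^2\beta$ are
$-(\alpha+1)$, once, and $1$, with multiplicity $2m-1$. Since
$-(\alpha+1)+(2m-1)+K=-2$, there is $c=c(m,K)>0$ with
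\begin{equation}\label{eq barrier}
G(D^2\beta(h))\le-c\quad\text{for }\tfrac14\le|h|\le2.
\end{equation}

\textit{A nearly optimal test function.} Call $(\xi,\phi)$ admissible if $\phi$
is an upper test function for $w$ at $\xi$ and
$|\xi-\hat\xi|+|D\phi(\xi)-D\Phi(\hat\xi)|<\e$. Its cost is $G(D^2\phi(\xi)-A)$.
Costs are bounded below because $D^2\phi(\xi)-A\ge-C_1I$, and $(\hat\xi,\Phi)$
has cost zero. So their infimum $\mu$ lies in $(-\infty,0]$. Fix an admissible
pair whose cost is less than $\mu+\min\{1,c\e/2\}$. Then
$K\l_{\max}(D^2\phi(\xi)-A)\le1+2mC_1$, which means that
\[
D^2\phi(\xi)=\begin{pmatrix}N_1&B^T\\B&N_2\end{pmatrix}\le A+\frac\e2I.
\]
The functions $\phi_1=\phi(\cdot,\xi_2)$ and $\phi_2=\phi(\xi_1,\cdot)$ are upper
test functions for $w_1$ and $w_2$, with Hessians $N_1$ and $N_2$. It therefore
suffices to prove that $b:=\|B\|\le\e/2$. We may assume $b>0$.

\textit{Mixed derivatives leave a gap.} Translate and add constants so that
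$\xi=0$ and $w_1(0)=w_2(0)=\phi(0)=0$. Near the origin $w\le\phi$, and hence
\begin{equation}\label{eq gap}
\begin{split}
w(h)=w(h_1,0)+w(0,h_2)&\le\phi(h_1,0)+\phi(0,h_2)\\
&=\phi(h)-\langle Bh_1,h_2\rangle+o(|h|^2).
\end{split}
\end{equation}
Choose $\zeta=(\zeta_1,\zeta_2)$ with $|\zeta_1|=|\zeta_2|=1$ and
$\langle B\zeta_1,\zeta_2\rangle=b$. If $|h-\zeta|=\frac14$, then
$\langle Bh_1,h_2\rangle\ge(1-\frac14-\frac14-\frac1{16})b>\frac b4$. The shell
$S=\{\frac14\le|h-\zeta|\le2\}$ contains the origin, as $|\zeta|=\sqrt2$. For
small $r>0$, the function $V_r(h)=r^{-2}(w-\phi)(rh)$ is nonpositive on $S$ and
zero at the origin, and by \eqref{eq gap} it is at most $-b/4$ on the inner
boundary sphere.

\textit{A gap lowers the cost.} The function $V_r(h)-b\beta(h-\zeta)$ is at most
$0$ on the inner sphere and at most $4^{-\alpha-1}2^{-\alpha}b$ on the outer one.
At the origin it has the larger value $4^{-\alpha-1}2^{-\alpha/2}b$. So its
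maximum over $S$ is attained at an interior point $h_r$. In other words,
\[
\phi^r(h)=\phi(h)+br^2\beta(h/r-\zeta)
\]
is an upper test function for $w$ at $rh_r$. As $r\to0$ we have $rh_r\to0$ and
$D\phi^r(rh_r)\to D\phi(0)$, so $(rh_r,\phi^r)$ is admissible for small $r$. By
subadditivity and \eqref{eq barrier},
\[
\mu\le G\big(D^2\phi(rh_r)-A\big)-cb.
\]
Letting $r\to0$ gives $\mu\le\mu+c\e/2-cb$, that is, $b\le\e/2$.
\end{proof}

\section{The One-dimensional Inequality: Proof of Theorem \ref{thm main}}

We regularize $u$, apply Lemma \ref{lemma split}, and carry the resulting test
functions back to $u$. In this section $D$ and $D^2$ denote spatial derivatives.

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\vp$ be an upper test function for $\w$ at
$(s_0,t_0)\in(0,\infty)\times(0,T)$, normalized so that $\vp=\w$ there. Its
derivatives are always evaluated at this point. Choose $z_0=(x_0,y_0)$ attaining
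the maximum that defines $\w(s_0,t_0)$. Write $z=(x,y)$ and
$\psi(z,t)=2\vp(|x-y|/2,t)$. For small $\rho$, the cylinders
$Q_1=\overline B_\rho(x_0)\times[t_0-\rho,t_0+\rho]$ and
$Q_2=\overline B_\rho(y_0)\times[t_0-\rho,t_0+\rho]$ have the property that
$\psi$ is smooth and
\begin{equation}\label{eq touch}
u(x,t)-u(y,t)\le\psi(z,t)\quad\text{for }(x,t)\in Q_1,\ (y,t)\in Q_2.
\end{equation}
At $(z_0,t_0)$ equality holds, $D^2\psi=M$, and $D\psi=\mathbf p:=(p,-p)$, where
$p=\vp'e$. Fix $\l>0$. We shall find $X,Y$ with $\diag(X,-Y)\le M+\l M^2$ and
\begin{equation}\label{eq goal}
2\vp_t\le F(t_0,y_0,u(y_0,t_0),p,Y)-F(t_0,x_0,u(x_0,t_0),p,X).
\end{equation}
Then $2\vp_t\le\Theta_\l$ for every $\l>0$, and \eqref{SC} gives
$\vp_t+f(t_0,s_0,\vp,\vp',\vp'')\le0$, as required.

\textit{Step 1: Regularization.} Set
\[
\Psi(z,t)=\psi(z,t)+\tfrac\l2|D\psi(z,t)-\mathbf p|^2+|z-z_0|^4+(t-t_0)^2.
\]
At $(z_0,t_0)$ we have $\Psi=\psi$, $\Psi_t=2\vp_t$, $D\Psi=\mathbf p$ and
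$D^2\Psi=M+\l M^2$. By Taylor's formula and Young's inequality, there is $L>1$
such that
\[
\psi(\bar z,t)\le\psi(z,t)+\langle\mathbf p,\bar z-z\rangle
+\tfrac\l2|D\psi(z,t)-\mathbf p|^2+(L-1)|\bar z-z|^2
\]
for $(z,t)$ and $(\bar z,t)$ in the range of \eqref{eq touch}. Hence
\begin{multline}\label{eq strict}
u(\bar x,t)-u(\bar y,t)-\langle\mathbf p,\bar z-z\rangle-L|\bar z-z|^2-\Psi(z,t)\\
\le-|\bar z-z|^2-|z-z_0|^4-(t-t_0)^2.
\end{multline}
For each integer $j\ge1$, define continuous functions on $\R^{n+1}$ by
\begin{align*}
w_1(x,t)&=\max_{(\bar x,\bar t)\in Q_1}
\big\{u(\bar x,\bar t)-\langle p,\bar x-x\rangle-L|\bar x-x|^2-j(\bar t-t)^2\big\},\\
w_2(y,\tau)&=\max_{(\bar y,\bar\tau)\in Q_2}
\big\{-u(\bar y,\bar\tau)+\langle p,\bar y-y\rangle-L|\bar y-y|^2-j(\bar\tau-\tau)^2\big\}.
\end{align*}
At each point, $w_1+w_2$ is touched from below by a quadratic polynomial whose
Hessian is $-2L$ in the space directions and $-2j$ in the time directions. This
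bounds from below the Hessian of every upper test function, so Lemma
\ref{lemma split} is applicable. Likewise, upper test functions for $w_1$ or
$w_2$ have spatial Hessian at least $-2LI$.

\textit{Step 2: Splitting.} For $\xi=(x,t,y,\tau)\in Q_1\times Q_2$ put
\[
\Phi_j(\xi)=\Psi(z,t)+j(t-\tau)^2,\qquad Z_j(\xi)=w_1(x,t)+w_2(y,\tau)-\Phi_j(\xi),
\]
and let $\bar\xi=(\bar x,\bar t,\bar y,\bar\tau)$ denote a choice of maximizers
in $w_1(x,t)$ and $w_2(y,\tau)$. With $\xi_0=(x_0,t_0,y_0,t_0)$, we have
$Z_j(\xi_0)\ge0$. We claim that
\begin{equation}\label{eq converge}
Z_j(\xi_j)\ge-1/j\ \text{ for all large }j\quad\Longrightarrow\quad
\xi_j\to\xi_0\ \text{ and }\ \bar\xi_j\to\xi_0.
\end{equation}
Indeed, $j[(\bar t-t)^2+(\bar\tau-\tau)^2+(t-\tau)^2]$ stays bounded along such a
sequence, because all other terms of $Z_j$ do. So at any limit point of
$(\xi_j,\bar\xi_j)$ the four times agree and the left side of \eqref{eq strict}
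is nonnegative. The right side must then vanish, which proves the claim.

In particular, a maximum point $\hat\xi_j$ of $Z_j$ on $Q_1\times Q_2$ tends to
$\xi_0$, and is interior for large $j$. Apply Lemma \ref{lemma split} to $\Phi_j$
at $\hat\xi_j$, with $\e\le1/j$ so small that the resulting point $\xi_j$ lies in
$Q_1\times Q_2$ and $Z_j(\xi_j)\ge-1/j$. Let $\phi_1,\phi_2$ be the test
functions it provides, and put $X_j=D^2\phi_1$ and $Y_j=-D^2\phi_2$, all
derivatives being taken at the points of contact. Since
$(\p_t+\p_\tau)\Phi_j=\Psi_t$, as $j\to\infty$ we have
\begin{equation}\label{eq jets}
\begin{gathered}
\p_t\phi_1+\p_\tau\phi_2\to2\vp_t,\qquad(D\phi_1,D\phi_2)\to(p,-p),\\
-2LI\le\diag(X_j,-Y_j)\le M+\l M^2+o(1)I.
\end{gathered}
\end{equation}

\textit{Step 3: Using the equation.} By \eqref{eq converge}, $\bar\xi_j\to\xi_0$,
so $\bar\xi_j$ is interior for large $j$. Moving $(x_j,t_j)$ and
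$(\bar x_j,\bar t_j)$ by the same small vector $h\in\R^{n+1}$ in the definition
of $w_1$ gives
\[
u\big((\bar x_j,\bar t_j)+h\big)-u(\bar x_j,\bar t_j)
\le w_1\big((x_j,t_j)+h\big)-w_1(x_j,t_j).
\]
Thus a translate of $\phi_1$ is an upper test function for $u$ at
$(\bar x_j,\bar t_j)$. In the same way, a translate of $-\phi_2$ is a lower test
function for $u$ at $(\bar y_j,\bar\tau_j)$. Subtracting the two viscosity
inequalities, we obtain
\begin{align*}
\p_t\phi_1+\p_\tau\phi_2\le{}&F\big(\bar\tau_j,\bar y_j,u(\bar y_j,\bar\tau_j),-D\phi_2,Y_j\big)\\
&-F\big(\bar t_j,\bar x_j,u(\bar x_j,\bar t_j),D\phi_1,X_j\big).
\end{align*}
By \eqref{eq jets}, a subsequence of $(X_j,Y_j)$ converges to a pair $(X,Y)$ with
$\diag(X,-Y)\le M+\l M^2$. Passing to the limit yields \eqref{eq goal}.
\end{proof}

\section{Comparing the Two Structure Conditions}

We begin with the cases in which the printed condition is enough.

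\begin{proof}[Proof of Proposition \ref{prop same}]
Letting $v\downarrow r$ with $X,Y$ fixed extends \eqref{SC0} to $\vp=0$.

(1). The matrix $M+\l M^2$ has the same form as $M$, with $P+2\l P^2$ in place of
$P$. For small $\l$ it is therefore the matrix $M$ belonging to the same $e$ and
$\vp'$ and to
\[
s_\l=\frac{s}{1+\l\vp'/s},\qquad\vp''_\l=\vp''+\l(\vp'')^2.
\]
Applying \eqref{SC0} at the points $x$ and $y_\l=x-2s_\l e$ gives
\[
\Theta_\l\le-2f(t,s_\l,\vp,\vp',\vp''_\l)
+\sup_Y\big|F(t,y,r,\vp'e,Y)-F(t,y_\l,r,\vp'e,Y)\big|.
\]
As $\l\to0^+$, the right side tends to $-2f(t,s,\vp,\vp',\vp'')$.

(2). If $\diag(X,-Y)\le M+\l M^2$ and $\delta=\l\|M\|^2$, then \eqref{SC0}
applies to $X-\delta I$ and $Y+\delta I$. By uniform continuity, this shift
changes the two values of $F$ by $o(1)$, uniformly in $X$ and $Y$.
\end{proof}

The counterexample has a ridge along one circle and a valley along another, the
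two circles being at constant distance from each other.

\begin{proof}[Proof of Proposition \ref{prop example}]
Write $x=(x_1,x_2)\in\R^2\times\R^2$, and consider the circles
$\Gamma_1=\{|x_1|=1,\ x_2=0\}$ and $\Gamma_2=\{x_1=0,\ |x_2|=1\}$. Each point of
$\Gamma_1$ is at distance $\sqrt2$ from each point of $\Gamma_2$. Let $d_i$ be
the distance to $\Gamma_i$, and put
\[
h_i=(1-10d_i)_+,\qquad u=(1+t)(h_1-h_2).
\]
Here and below, functions of $x$ are defined on $[-5,5]^4$ and extended
periodically.

Choose a continuous $\theta:\R^4\to[0,1]$ that has compact support in
$\{\frac12<|p_1|,|p_2|<2\}$ and equals $1$ on
$\{\frac23\le|p_1|,|p_2|\le\frac32\}$. On its support, let
$\tau_1=(Jp_1/|p_1|,0)$ and $\tau_2=(0,Jp_2/|p_2|)$, where $J$ is rotation by
$\pi/2$. These are unit vectors orthogonal to $p$. Define
\begin{align*}
\kappa_1&=\langle p_1,x_1\rangle+10d_1(x),&
A_1&=\prod_{i=1}^2\big(\kappa_1-X(\tau_i,\tau_i)\big)_+,\\
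\kappa_2&=-\langle p_2,x_2\rangle+10d_2(x),&
A_2&=\prod_{i=1}^2\big(\kappa_2+X(\tau_i,\tau_i)\big)_+.
\end{align*}
Let $E_i=\theta(p)\min\{1,A_i\}$, extended by zero off the support of $\theta$,
and
\[
F(x,p,X)=-h_1(1-E_1)+h_2(1-E_2).
\]
Then $F$ is continuous. It is degenerate elliptic because $E_1$ is nonincreasing
and $E_2$ is nondecreasing in $X$.

\textit{The function $u$ is a solution.} Any test function $\phi$ at $(x,t)$ has
$\phi_t=h_1-h_2$, so $\phi_t+F=h_1E_1-h_2E_2$. Let $\phi$ be an upper test
function, with $p=D\phi$ and $X=D^2\phi$. We show that $h_1E_1=0$. If
$0<d_1(x)<\frac1{10}$, then $u$ is smooth near $x$ and $|p|\ge10$, so
$\theta(p)=0$. If $x\in\Gamma_1$ and $\theta(p)\ne0$, then the restriction of
$\phi(\cdot,t)$ to $\Gamma_1$ has a local minimum at $x$. The first derivative
test shows that $\tau_1$ is tangent to $\Gamma_1$, and the second gives
$X(\tau_1,\tau_1)\ge\langle p_1,x_1\rangle=\kappa_1$. Hence $A_1=0$. At all other
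points $h_1=0$. The same argument on $\Gamma_2$ shows that $h_2E_2=0$ for lower
test functions.

\textit{The structure condition.} Let $p=\vp'e=k(x-y)$, where $k=\vp'/(2s)$.
Evaluating $\kappa_1,A_1,E_1$ at $(x,p,X)$ and $\kappa_2,A_2,E_2$ at $(y,p,Y)$,
we always have
\[
\Delta:=F(y,p,Y)-F(x,p,X)\le h_1(x)(1-E_1)+h_2(y)(1-E_2)\le2.
\]
We claim that $\Delta\le\frac74$ if $s<1$, $|k-1|<\frac1{10}$ and
$\diag(X,-Y)\le M$. This is clear unless $h_1(x)$ and $h_2(y)$ both exceed
$\frac34$. In that case $x$ and $y$ lie in the same period cube, which we take to
be $[-5,5]^4$, and $d=\max\{d_1(x),d_2(y)\}<\frac1{40}$. Then $\theta(p)=1$, and
the numbers
\[
\langle p_1,x_1\rangle=k\big(|x_1|^2-\langle x_1,y_1\rangle\big),\qquad
-\langle p_2,y_2\rangle=k\big(|y_2|^2-\langle x_2,y_2\rangle\big)
\]
are within $\delta:=5d$ of $k$. Suppose $d=d_1(x)$; the other case is symmetric.
Then $\kappa_1\ge k+\delta$ and $\kappa_2\ge k-\delta$.

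Put $a_i=k-X(\tau_i,\tau_i)$ and $b_i=k+Y(\tau_i,\tau_i)$. Since $\tau_i\perp e$,
restricting $M-\diag(X,-Y)\ge0$ to the span of $(\tau_i,0)$ and $(0,\tau_i)$
gives $a_i,b_i>0$ and $a_ib_i\ge k^2$. Consequently
\[
A_1\ge(a_1+\delta)(a_2+\delta),\qquad A_2\ge(b_1-\delta)_+(b_2-\delta)_+,
\]
and
\[
(a_i+\delta)(b_i-\delta)\ge k^2-\delta(a_i+\delta)\ge k^2-A_1.
\]
If $A_1\le k^2/2$, multiplying the last inequalities for $i=1,2$ gives
$A_1A_2\ge k^4/4$, and so $A_2\ge k^2/2$. In every case
$\max\{A_1,A_2\}\ge k^2/2>\frac14$, which proves the claim.

Let $s_0=1/\sqrt2$. Choose a continuous $\chi(s,\vp')$ with values in $[0,1]$ and
compact support in $\{0<s<1,\ |k-1|<\frac1{10}\}$, such that
$\chi(s_0,\sqrt2)=1$. By the claim, $f=-1+\chi/8$ satisfies \eqref{SC0}.

\textit{The conclusion fails.} Let $|x-y|=2s$ with $|s-s_0|\le\frac1{20}$. If
$h_1(x)$ and $h_2(y)$ are both positive, then $d_1(x)+d_2(y)\ge2|s-s_0|$.
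Otherwise $u(x,t)-u(y,t)\le1+t$. In both cases we get
\[
\w(s,t)\le(1+t)\big(1-10|s-s_0|\big),
\]
and equality holds at $s=s_0$. Hence $\vp=1+t+\sqrt2\,(s-s_0)$ is an upper test
function for $\w$ at $(s_0,t)$ for every $t\in(0,T)$. At these points
$\vp_t+f=\frac18>0$.
\end{proof}

\end{document}
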